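\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\supp}{\operatorname{supp}}

\title[Heilbronn's problem in three dimensions: a short proof]{A short proof of the power saving for Heilbronn's triangle problem in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maldague, Wang and Zakharov proved that if $p_1,\dots,p_n\in[0,1]^3$ lie on lines $\ell_1,\dots,\ell_n$ with $d(p_i,\ell_j)\ge\delta$ for $i\ne j$, then $n\lesssim\delta^{-3+\kappa}$ for an absolute constant $\kappa>0$. They deduced that any $n$ points in the unit cube span a triangle of area $O(n^{-2/3-c})$. We give a short self-contained proof of both results. It uses one pigeonholing over scales and one high-low estimate, which rests on a new bound for the number of lines that are rich in a set of small volume.
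\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Heilbronn's triangle problem asks how large the smallest triangle spanned by $n$ points of the unit square can be. Call this largest possible area $\Delta_2(n)$. Heilbronn expected it to have order $n^{-2}$. Koml\'os, Pintz and Szemer\'edi \cite{KPS82} beat this by a logarithm, and a recent preprint \cite{OpenAI} beats it by a small power of $n$. The trivial upper bound $O(1/n)$ was first improved by Roth \cite{Roth51}, who later obtained a power saving by comparing point-line incidences at different scales \cite{Roth72}. His method was refined in \cite{KPS81}. Cohen, Pohoata and Zakharov \cite{CPZ23,CPZ25} connected it with the high-low method of Guth, Solomon and Wang \cite{GSW} and reached $\Delta_2(n)\le n^{-7/6+o(1)}$.

Define $\Delta_3(n)$ in the same way for triangles in the unit cube. Lefmann \cite{Lefmann} showed that $\Delta_3(n)\gtrsim n^{-1}\sqrt{\log n}$, and the pigeonhole principle gives $\Delta_3(n)\lesssim n^{-2/3}$. The exponent $2/3$ was first improved by Maldague, Wang and Zakharov.

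\begin{theorem}[\cite{MWZ}]\label{thm:triangles}
There is an absolute constant $c>0$ such that $\Delta_3(n)\lesssim n^{-2/3-c}$.
\end{theorem}

They derived this from the following statement, which is the main result of their paper.

\begin{theorem}[\cite{MWZ}]\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Let $n\ge2$ and $\delta>0$, let $p_1,\dots,p_n\in[0,1]^3$, and let $\ell_i$ be a line through $p_i$. If $d(p_i,\ell_j)\ge\delta$ whenever $i\neq j$, then $n\lesssim\delta^{-3+\kappa}$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. We first recall from \cite{MWZ} how it implies Theorem \ref{thm:triangles}.

\begin{proof}[Proof of Theorem \ref{thm:triangles}]
We may assume $n\ge8$. Cut the cube into at most $n/2$ subcubes of side $O(n^{-1/3})$ and match up the points inside each subcube. This gives at least $n/4$ disjoint pairs $\{p_i,q_i\}$ with $|p_i-q_i|\lesssim n^{-1/3}$. Let $\ell_i$ be the line through $p_i$ and $q_i$. By Theorem \ref{thm:main}, some $i\ne j$ satisfy $d(p_i,\ell_j)\lesssim n^{-1/(3-\kappa)}\le n^{-1/3-\kappa/9}$. The triangle $p_ip_jq_j$ then has area $O(n^{-2/3-\kappa/9})$.
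\end{proof}

Write $\PL_d(\gamma)$ for the assertion that the analogue of Theorem \ref{thm:main} holds in $[0,1]^d$ with the bound $n\lesssim\delta^{-d+\gamma}$. This is the notation of \cite{MWZ}, except that we allow no $\delta^{-\eps}$ loss. The main theorem of \cite{CPZ25} gives $\PL_2(\gamma)$ for every $\gamma<1/2$. After constructions in \cite{LZ,HPVZ}, Pohoata \cite{Pohoata} showed that $1/2$ is the correct threshold. By \cite{HPVZ}, no $\gamma>0$ works in all dimensions.

We prove $\PL_2(1/100)$, and then show that $\PL_2(\gamma)$ implies $\PL_3(\gamma^4/(2\cdot10^5))$. This gives Theorem \ref{thm:main} with $\kappa=5\cdot10^{-14}$. Using \cite{CPZ25} as the planar input instead gives $\kappa=3\cdot10^{-7}$ and $c=10^{-8}$. The value suggested in \cite{MWZ}, also without optimization, is $c\approx10^{-100}$.

The proof in \cite{MWZ} develops two refined high-low inequalities. One applies when the lines have few directions, and it uses an iterated two-ends decomposition in frequency space. The other applies when the lines are well spaced, and it uses a two-ends hairbrush estimate. The configuration is made uniform at many scales, and an iteration with three cases finds a rescaled copy in which one of the two inequalities is available at every scale.

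We keep three ideas from that paper:
\begin{itemize}
\item the planar problem prevents lines from concentrating near planes \cite[Section 5]{MWZ};
\item an initial estimate holds when the directions change little on passing to subcubes \cite[Sections 5 and 6]{MWZ}, building on \cite{CPZ23,CPZ25};
\item one can gain by cutting lines into short segments and applying an incidence bound inside each thick tube \cite[Section 4.3]{MWZ}.
\end{itemize}
The new ingredient is Proposition \ref{prop:rich}, an incidence bound that is \emph{superlinear} in the volume of the set being tested. It gives a gain in thick tubes of any width. As a result, a single high-low estimate covers all scales and all direction sets, and we need no two-ends argument, uniformization or iteration. Apart from Plancherel's theorem, the only result we quote is the Fourier formula for Riesz energies.

Section \ref{sec:overview} sets up the high-low method, settles the planar case and explains the plan in $\R^3$. Section \ref{sec:incidence} contains the incidence bound, Section \ref{sec:high-low} the high-low estimate, and Section \ref{sec:main} the proof of Theorem \ref{thm:main}.

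\subsection{Notation}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, where $C$ may depend on the fixed parameters $\gamma$ and $m$ below. We write $A\lessapprox B$ if $|A|\le C_\eps\delta^{-\eps}B$ for every $\eps>0$.

\section{Proof overview and the planar case}\label{sec:overview}

In this section $d\in\{2,3\}$. The first three subsections are part of the proof, and the last one is informal.

\subsection{Configurations}
Write points of $\R^d$ as $(t,y)\in\R\times\R^{d-1}$. We work with lines $y=\ell(t)=u+tv$, call $v$ the \emph{slope}, and identify $\ell$ with $(u,v)\in\R^{2d-2}$. For a function $F$ on $\R^d$ put
\[
\int_\ell F=\int_\R F(t,\ell(t))\,dt .
\]
For $0<\delta\le1$, a \emph{$\delta$-configuration} is a finite set $X$ of pairs $(p,\ell)$, with $p\in\ell\cap[0,1]^d$ and slopes in $[-1,1]^{d-1}$, such that
\[
|y-\ell'(t)|\ge\delta\qquad\text{for distinct pairs }((t,y),\ell),\ (p',\ell')\in X .
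\]
The left side lies between the Euclidean distance from $(t,y)$ to $\ell'$ and twice that distance. After permuting coordinates, at least a $1/d$ fraction of any family of lines has slopes in $[-1,1]^{d-1}$. So $\PL_d(\gamma)$ is equivalent to the bound $|X|\lesssim\delta^{-d+\gamma}$ for $\delta$-configurations.

Both the points and the lines of $X$ are $\delta/2$-separated. In particular a cube of side $r\ge\delta$ contains $O((r/\delta)^d)$ of the points. We use two rescalings, each with $r\ge\delta$.
\begin{itemize}
\item[(R1)] The pairs whose points lie in a cube of side $r$ become a $\delta/r$-configuration under a homothety. Slopes do not change.
\item[(R2)] The pairs with $|\ell-\ell_0|\le r$ become a $\delta/(4r)$-configuration under the map $(t,y)\mapsto\big(t,\frac{y-\ell_0(t)}{4r}+(\frac12,\dots,\frac12)\big)$. On the space of lines this map is a homothety of ratio $1/(4r)$.
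\end{itemize}

Let $\mu_X$ be the measure on $\R^{2d-2}$ that spreads mass $\delta^d$ uniformly over the ball of radius $\delta/10$ around each line of $X$. It has bounded support, total mass $O(1)$ and density $O(\delta^{2-d})$. By (R2),
\begin{equation}\label{eq:balls}
\mu_X(B(\ell,r))\lesssim r^d\qquad(r\ge\delta).
\end{equation}

\subsection{The high-low method}\label{subsec:setup}
Let $K\ge2$ be an integer, and tile $\R^{d-1}$ by half-open grid cubes of side $1/K$. A \emph{cap} $\tau$ is a grid cube meeting $[-1,1]^{d-1}$, and $v_\tau$ is its center. A \emph{cell} $T\subset\R^{2d-2}$ is the product of a grid cube meeting $[-1,2]^{d-1}$ with a cap $\tau(T)$. There are at most $9K^2$ caps and $O(K^{d-1})$ cells for each cap. Every line of a configuration lies in exactly one cell. A cell $T$ with center $\ell_T$ determines the thick tube
\[
\overline T=\{(t,y):|y-\ell_T(t)|\le10/K\}.
\]
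For a configuration $X$, let $X_T$ be the set of pairs with $\ell\in T$. For $S\subset\R^d$, let $X\cap S$ be the set of pairs with $p\in S$.

We first zoom in until no cap is much more popular in a small cube than it is overall.

\begin{lemma}\label{lem:zoom}
Let $X_0$ be a nonempty $\delta_0$-configuration and $m\ge1$ an integer. Put $K=\lfloor\delta_0^{-1/m}\rfloor$ and $G=(18K^2)^{1/m}$, and suppose $K\ge2$. Then there are $\delta\in[\delta_0,1/K]$, a $\delta$-configuration $X$ and a subset $Y\subset X$ such that $\delta^d|Y|\ge\delta_0^d|X_0|/(2m)$ and
\begin{equation}\label{eq:stable}
|Y_T|\le G\,\sigma(\tau(T))\,|X\cap\overline T|\qquad\text{for every cell }T.
\end{equation}
Here $\sigma(\tau)$ is the proportion of pairs of $X$ with slope in $\tau$.
\end{lemma}

\begin{proof}
Take nested partitions of $[0,1]^d$ into cubes of side $K^{-j}$, for $0\le j\le m$. For $x\in X_0$, consider the pairs whose points share a cube of side $K^{-j}$ with the point of $x$. Let $s_j(x)$ be the proportion of these whose slopes share a cap with the slope of $x$.

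At least half of the pairs have $s_0(x)\ge1/(18K^2)=G^{-m}$. Since $s_m(x)\le1$, each of them has some $j<m$ with $s_{j+1}(x)\le Gs_j(x)$. So there are a single $j<m$ and a cube of side $K^{-j}$ containing at least $|X_0|K^{-dj}/(2m)$ pairs that satisfy this inequality. Rescale this cube by (R1), and put $\delta=\delta_0K^j\le1/K$. Let $X$ be the image of all its pairs and $Y$ the image of those satisfying the inequality.

Let $Q$ be a subcube of side $1/K$ containing a point of $Y_T$. By the definition of $Y$, at most $G\sigma(\tau(T))|X\cap Q|$ pairs of $X\cap Q$ have slope in $\tau(T)$. Also $Q\subset\overline T$. Summing over such $Q$ gives \eqref{eq:stable}.
\end{proof}

Fix the output of Lemma \ref{lem:zoom}. We always assume that $K$ is large, since otherwise $\delta_0\gtrsim1$ and there is nothing to prove. Put
\[
\mu=\mu_Y,\qquad \mu_T=\mu_{Y_T},\qquad \rho=\delta^d|Y|,\qquad \rho_T=\delta^d|Y_T|,
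\]
so that $\rho$ and $\rho_T$ are the total masses of $\mu$ and $\mu_T$. Our aim is to show that $\rho$ is small. Note that
\begin{equation}\label{eq:close}
|\ell(t)-\ell_T(t)|\le3/K\qquad\text{for }\ell\in\supp\mu_T,\ |t|\le2 .
\end{equation}

Let $f$ be the indicator function of the union of the balls $B(p,\delta/10)$ over all points $p$ of $X$. Fix a smooth probability density $\varphi$ on $\R^{d-1}$, supported in the unit ball and positive on the closed ball of radius $1/2$. Let $f_w$ be the convolution of $f$, in the variable $y$ only, with $w^{1-d}\varphi(\cdot/w)$. The function
\[
g_w=f_w-f_{w/2}
\]
satisfies $|g_w|\le1$ and $|\nabla_yg_w|\lesssim1/w$. The \emph{high-low error} is
\[
E=\sup_{0<w\le100/K}\ \int\Big|\int_\ell g_w\Big|\,d\mu(\ell).
\]

\begin{prop}\label{prop:roth}
We have $\rho^2\lessapprox G\,(K^{-1}+E)$.
\end{prop}

\begin{proof}
Consider the normalized incidence count $B(w)=\int\big(\int_\ell f_w\big)d\mu(\ell)$.

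Let $w\le\delta/10$. Then $f_w$ is supported in the balls $B(p,\delta/5)$. A line within $\delta/10$ of a line of $Y$ misses all of these balls except the one belonging to the same pair. Hence $B(w)\lesssim\delta\le1/K$.

Now let $w_0=100/K$ and $\ell\in\supp\mu_T$. By \eqref{eq:close}, the ball $B(p,\delta/10)$ lies in $\{|y-\ell(t)|\le w_0/2\}$ for every point $p$ of $X\cap\overline T$. So \eqref{eq:stable} gives
\[
\int_\ell f_{w_0}\gtrsim K^{d-1}\delta^d|X\cap\overline T|\ge\frac{K^{d-1}\rho_T}{G\sigma(\tau(T))}.
\]
Sum over the cells with $\rho_T>0$. Since $\sum_T\sigma(\tau(T))\lesssim K^{d-1}$, Cauchy--Schwarz gives
\[
B(w_0)\gtrsim\frac{K^{d-1}}G\sum_T\frac{\rho_T^2}{\sigma(\tau(T))}\gtrsim\frac{\rho^2}G .
\]
Finally, $|B(w)-B(w/2)|\le E$ for $w\le w_0$, and $O(\log(1/\delta))$ halvings take $w_0$ below $\delta/10$.
\end{proof}

To bound $E$ we average $g=g_w$ along segments. For $1\le L\le1/w$ put
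\[
A_vg(t,y)=\frac1{Lw}\int_0^{Lw}g(t+s,y+sv)\,ds .
\]
This function is continuous, bounded by $1$ in absolute value, and supported in $|t|\le2$. Moreover,
\begin{equation}\label{eq:segments}
\int_\ell A_vg=\int_\ell g\quad\text{if $\ell$ has slope $v$},\qquad\quad |A_vg-A_{v'}g|\lesssim L|v-v'|.
\end{equation}

\begin{lemma}\label{lem:L2}
Let $0<\beta\le1$. Let $\nu$ be a measure on $\R^{d-1}$ such that $\nu\{v:|\omega\cdot v-b|\le s\}\le Ds^\beta$ for all unit vectors $\omega$, all $b\in\R$ and all $s\ge1/L$. Then
\[
\int\|A_vg\|_2^2\,d\nu(v)\lesssim DL^{-\beta}.
\]
\end{lemma}

\begin{proof}
Fix a frequency $(\xi_0,\xi)$ with $\xi\ne0$. Put $\omega=\xi/|\xi|$, $b=-\xi_0/|\xi|$ and $q=\min(1,w|\xi|)$. At this frequency,
\[
|\widehat g|=|\widehat\varphi(w\xi)-\widehat\varphi(w\xi/2)|\,|\widehat f|\lesssim q|\widehat f|.
\]
The multiplier $a_v$ of $A_v$ satisfies $|a_v|\le\min\big(1,(Lq|\omega\cdot v-b|)^{-1}\big)$. Hence
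\[
\int|a_v|^2d\nu(v)\le\int_0^1\nu\Big\{v:|\omega\cdot v-b|\le\frac1{Lq\sqrt z}\Big\}\,dz\le2D(Lq)^{-\beta}.
\]
As $q^{2-\beta}\le1$ and $\|f\|_2\lesssim1$, the lemma follows from Plancherel's theorem.
\end{proof}

\subsection{The planar problem}

\begin{prop}\label{prop:plane}
$\PL_2(1/100)$ holds.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:zoom} to a planar $\delta_0$-configuration $X_0$, with $m=8$. For $w\le100/K$, use Lemma \ref{lem:L2} with $L=1/w$, $\beta=1$ and $\nu$ equal to Lebesgue measure on $[-2,2]$. In the plane $\mu$ has bounded density and bounded mass. So \eqref{eq:segments} and Cauchy--Schwarz give
\[
\Big(\int\Big|\int_\ell g_w\Big|\,d\mu\Big)^2\lesssim\int_{-2}^2\int_\R\Big|\int_{(u,v)}A_vg_w\Big|^2du\,dv\lesssim\int_{-2}^2\|A_vg_w\|_2^2\,dv\lesssim w .
\]
Thus $E\lesssim K^{-1/2}$. Since $G\lesssim K^{1/4}$, Proposition \ref{prop:roth} gives $\rho\lessapprox K^{-1/8}\lesssim\delta_0^{1/64}$. As $\delta\ge\delta_0$, we conclude that $\delta_0^2|X_0|\lesssim\rho\lesssim\delta_0^{1/100}$.
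\end{proof}

\subsection{Three dimensions}
In $\R^3$ the density of $\mu$ is $1/\delta$, so at $w=\delta$ the argument above gives only $E\lesssim1$. We take shorter segments, with $L$ slightly below $K$. By \eqref{eq:segments}, all lines with slope in a cap $\tau$ can then be tested against one function $A_{v_\tau}g$. Let $\lambda_T$ be the mean square of this function on the thick tube $\overline T$. Lemma \ref{lem:L2} says roughly that $\sum_T\lambda_T\lesssim K^3$.

After rescaling, each thick tube holds a configuration of its own, with weight $K^{-3}$. A standard $L^2$ argument shows that the lines in $T$ along which $g$ has a large integral have mass at most about $K^{-3}\lambda_T$. Summing over $T$ again gives $O(1)$. In the next section we improve $\lambda_T$ to $\lambda_T^{1+\gamma/5}$. This suffices, because a second application of Lemma \ref{lem:L2}, with the actual distribution of slopes, shows that most lines lie in cells where $\lambda_T$ is small.

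\section{Incidence estimates}\label{sec:incidence}

In this section $X$ is an arbitrary $\delta$-configuration in $\R^3$, and we assume $\PL_2(\gamma)$ for some $0<\gamma\le1$. A triple $\pi=(\omega,a,b)\in S^1\times\R^2$ describes the plane $\omega\cdot y=a+bt$. We write $d\pi=d\omega\,da\,db$, and $\omega^\perp$ is $\omega$ rotated by a right angle. For $\ell=(u,v)$ put
\[
\operatorname{dist}(\ell,\pi)=|\omega\cdot u-a|+|\omega\cdot v-b| .
\]

\subsection{Lines near a plane}
The following is a version of \cite[Proposition 5.1]{MWZ}.

\begin{lemma}\label{lem:slab}
For every $\pi=(\omega,a,b)$ we have
\begin{align}
\#\{(p,\ell)\in X:|\omega\cdot v-b|\le s\}&\lesssim\delta^{-3}s^\gamma &&(s\ge\delta),\label{eq:strip}\\
\mu_X\{\ell:\operatorname{dist}(\ell,\pi)\le s\}&\lesssim s^{1+\gamma} &&(s>0).\label{eq:slab}
\end{align}
\end{lemma}

\begin{proof}
Both bounds are trivial for $s\ge1/2$. Let $\delta\le s\le1$ and $r\ge\delta$, and put $z=\omega\cdot y-bt$. We claim that $O(\delta^{-3}rs^\gamma)$ pairs satisfy both $|\omega\cdot v-b|\le s$ and $|z-a|\le r$.

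Put $q=\delta/(4s)$. Sort these pairs into $O(r\delta^{-1}q^{-2})$ boxes, in which $z$, $t$ and $\omega^\perp\cdot y$ range over intervals of lengths $\delta/4$, $q$ and $2q$ respectively. Two distinct pairs in the same box satisfy
\[
|\omega\cdot(y_1-\ell_2(t_1))|=|z_1-z_2-(t_1-t_2)(\omega\cdot v_2-b)|\le\delta/4+qs=\delta/2,
\]
and so $|\omega^\perp\cdot(y_1-\ell_2(t_1))|\ge\delta/2$. Up to a translation, the map $(t,y)\mapsto(t/q,\ \omega^\perp\cdot y/(2q))$ therefore sends the pairs in one box to a planar $s$-configuration. Each box thus holds $O(s^{-2+\gamma})$ pairs, which proves the claim.

If some pair has $|\omega\cdot v-b|\le s\le1$, then $|b|\le3$, and so $|z|\le5$ on the unit cube. Taking $a=0$ and $r=5$ gives \eqref{eq:strip}. Using the claim with $2s$ in place of both $r$ and $s$ gives \eqref{eq:slab} for $s\ge\delta$. For $s<\delta$, the set in \eqref{eq:slab} meets $O(\delta^{-2+\gamma})$ of the balls defining $\mu_X$, and it occupies a fraction $O(s^2/\delta^2)$ of each. Its measure is therefore $O(\delta^{\gamma-1}s^2)=O(s^{1+\gamma})$.
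\end{proof}

\subsection{Lines that are rich in a small set}

\begin{prop}\label{prop:rich}
Let $F:\R^3\to[0,1]$ be continuous and supported in $\Omega=[-3,3]^3$, and put $\lambda=\int F^2$. Then for $0<\alpha\le1$,
\[
\mu_X\Big\{\ell:\int_\ell F\ge\alpha\Big\}\lessapprox\alpha^{-4}\lambda^{1+\gamma/5}.
\]
\end{prop}

With $\lambda$ in place of $\lambda^{1+\gamma/5}$, this is the familiar $L^2$ bound for a three-dimensional family of lines; compare \cite{Oberlin}. To improve it, we first discard the lines lying in a plane on which $F$ is large, by C\'ordoba's argument \cite{Cordoba}. For the remaining lines we work in the plane spanned by each intersecting pair, as in Wolff's hairbrush argument \cite{Wolff}. We sum over the planes using energy integrals, in the manner of Kaufman \cite{Kaufman}.

For a bounded, compactly supported $M\ge0$ on $\R^k$ and $0<s<k$, we have \cite[Theorem 3.10]{Mattila}
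\begin{equation}\label{eq:riesz}
I_s(M):=\iint\frac{M(z)M(z')}{|z-z'|^s}\,dz\,dz'=c_{k,s}\int|\widehat M(\zeta)|^2|\zeta|^{s-k}\,d\zeta .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:rich}]
We may assume $\lambda>0$. Put $h=\lambda^{\gamma/5}$. Call a plane $\pi=(\omega,a,b)$ \emph{heavy} if
\[
R(\pi):=\iint F\big(t,(a+bt)\omega+x\omega^\perp\big)^2\,dx\,dt>h .
\]
The function $R$ is continuous. Let $\mathcal L_1$ be the set of lines in $\supp\mu_X$ that lie in a heavy plane. Let $\mathcal L_2$ be the set of all other lines in $\supp\mu_X$ with $\int_\ell F\ge\alpha$. Write $\beta_i=\mu_X(\mathcal L_i)$.

\smallskip
\noindent\emph{Step 1: lines in heavy planes.}
For $\ell\in\mathcal L_1$ choose a heavy plane $\pi(\ell)=(\omega,a,b)$ containing $\ell$. The choice is measurable if we take the first suitable $\omega$ from a fixed dense sequence. The parameters $a,b$ are bounded. Put
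\[
S(\ell)=\{(t,y)\in\Omega:|\omega\cdot y-a-bt|\le s\}.
\]
By uniform continuity of $R$ on bounded sets, we can fix $s>0$ so small that $\int_{S(\ell)}F^2\ge sh$ for all $\ell\in\mathcal L_1$.

Suppose $S(\ell)$ and $S(\ell')$ meet, and let $\theta$ be the angle between the two planes. Then the intersection has volume $O(s^2/(\theta+s))$. Also, the points of $\ell'$ at $t=0$ and $t=1$ are within $O(\theta+s)$ of $\pi(\ell)$. Hence
\[
|S(\ell)\cap S(\ell')|\lesssim\frac{s^2}{\operatorname{dist}(\ell',\pi(\ell))}.
\]
By \eqref{eq:slab}, every plane $\pi$ satisfies
\[
\int_{\mathcal L_1}\frac{d\mu_X(\ell')}{\operatorname{dist}(\ell',\pi)}\lesssim\int_0^\infty\min(r^{1+\gamma},\beta_1)\,\frac{dr}{r^2}\lesssim\beta_1^{\gamma/(1+\gamma)}.
\]
Since $\int F^4\le\lambda$, Cauchy--Schwarz gives
\[
(sh\beta_1)^2\le\Big(\int F^2\int_{\mathcal L_1}1_{S(\ell)}\,d\mu_X(\ell)\Big)^2\lesssim\lambda\,s^2\beta_1^{1+\gamma/(1+\gamma)}.
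\]
Therefore $\beta_1\lesssim(\lambda/h^2)^{1+\gamma}\lesssim\lambda^{1+\gamma/5}$. The last step uses $\lambda\lesssim1$ and $(1-2\gamma/5)(1+\gamma)\ge1+\gamma/5$.

\smallskip
\noindent\emph{Step 2: counting intersections plane by plane.}
Let $M(u,v)$ be the density of $\mu_X$ multiplied by $1_{\mathcal L_2}$. The multiplicity of these lines at the point $(t,y)$ is $U(t,y)=\int M(y-tv,v)\,dv$, and
\begin{equation}\label{eq:cs}
\alpha\beta_2\le\int FU\le\lambda^{1/2}\|U\|_2 .
\end{equation}
The lines inside $\pi=(\omega,a,b)$ are parametrized by $z\in\R^2$. Put
\[
M_\pi(z)=M(a\omega+z_1\omega^\perp,\ b\omega+z_2\omega^\perp),\qquad N(\pi)=\int M_\pi(z)\,dz .
\]
The Fourier transform of $U(t,\cdot)$ is $\xi\mapsto\widehat M(\xi,t\xi)$. The Fourier transform of $N(\omega,\cdot,\cdot)$ is $(r,r')\mapsto\widehat M(r\omega,r'\omega)$. Substituting $\xi=r\omega$ and $r'=tr$, with $r\in\R$, we get
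\begin{equation}\label{eq:planes}
\|U\|_2^2=\frac12\int_{S^1}\iint|\widehat M(r\omega,r'\omega)|^2\,dr\,dr'\,d\omega=\frac12\int N(\pi)^2\,d\pi .
\end{equation}

Suppose $N(\pi)>0$. Then $\pi$ contains a line of $\mathcal L_2$, so it is not heavy. Repeat \eqref{eq:cs} inside $\pi$, with $U_\pi(t,x)=\int M_\pi(x-tz_2,z_2)\,dz_2$. This gives
\[
\alpha^2N(\pi)^2\le h\int_{-3}^3\int_\R U_\pi^2\,dx\,dt
=h\iint_{|z_1-z_1'|\le3|z_2-z_2'|}\frac{M_\pi(z)M_\pi(z')}{|z_2-z_2'|}\,dz\,dz' .
\]
For the equality, expand the square and replace $t$ by the variable $z_1'=z_1+t(z_2-z_2')$. In the last integral $|z-z'|\lesssim|z_2-z_2'|$ and $|z-z'|\lesssim1$. So for any $\eps\in(0,1)$,
\begin{equation}\label{eq:oneplane}
N(\pi)^2\lesssim\alpha^{-2}h\,I_{1+\eps}(M_\pi).
\end{equation}

\smallskip
\noindent\emph{Step 3: summing over planes.}
Here constants may depend on $\eps$. By \eqref{eq:riesz} in the variable $z$ and Plancherel's theorem in $(a,b)$,
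\[
\int I_{1+\eps}(M_\pi)\,d\pi=c_{2,1+\eps}\iint|\widehat M(\xi,\xi')|^2\int_{S^1}\big|(\omega^\perp\cdot\xi,\ \omega^\perp\cdot\xi')\big|^{\eps-1}d\omega\,d\xi\,d\xi' .
\]
Keeping only the longer of $\xi$ and $\xi'$ shows that the inner integral is $O(|(\xi,\xi')|^{\eps-1})$. So \eqref{eq:riesz} in $\R^4$ gives
\[
\int I_{1+\eps}(M_\pi)\,d\pi\lesssim I_{3+\eps}(M)\le\beta_2\sup_\ell\int\frac{d\mu_X(\ell')}{|\ell-\ell'|^{3+\eps}}\lesssim\delta^{-\eps}\beta_2 .
\]
The last bound uses \eqref{eq:balls} at distances above $\delta$, and the density bound $O(1/\delta)$ at smaller distances.

Combining this with \eqref{eq:cs}, \eqref{eq:planes} and \eqref{eq:oneplane} gives $\alpha^2\beta_2^2\lessapprox\lambda\alpha^{-2}h\beta_2$. Hence $\beta_2\lessapprox\alpha^{-4}\lambda^{1+\gamma/5}$, which together with Step 1 proves the proposition.
\end{proof}

\section{The high-low estimate in $\R^3$}\label{sec:high-low}

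We return to the setting of Section \ref{subsec:setup}, now with $d=3$.

\begin{prop}\label{prop:high-low}
Assume $\PL_2(\gamma)$ for some $0<\gamma\le1$, and put $\eta=\gamma^2/60$. Then $E\lessapprox G\rho^{-1}K^{-\eta}$.
\end{prop}

\begin{proof}
Fix $w\le100/K$ and write $g=g_w$. Put $\alpha=K^{-\eta}$ and $L=\alpha K$. Since $K$ is large, $1\le L\le1/w$. For a cap $\tau$ and a cell $T$ define
\[
F_\tau=|A_{v_\tau}g|,\qquad\lambda_T=K^2\int_{\overline T}F_{\tau(T)}^2 .
\]
By \eqref{eq:segments},
\begin{equation}\label{eq:test}
\Big|\int_\ell g\Big|\le\int_\ell F_{\tau(T)}+O(\alpha)\qquad\text{for }\ell\in\supp\mu_T .
\end{equation}

We apply Lemma \ref{lem:L2} to two measures on the centers $v_\tau$. The first gives each center mass $K^{-2}$, and it satisfies the hypothesis with $\beta=1$ and $D\lesssim1$. The second gives $v_\tau$ mass $\sigma(\tau)$. By \eqref{eq:strip} and $|X|\ge\rho\delta^{-3}$, it satisfies the hypothesis with $\beta=\gamma$ and $D\lesssim\rho^{-1}$. In both cases we used that caps have side $1/K\le1/L$. Thus
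\[
\sum_\tau\|F_\tau\|_2^2\lesssim K^2L^{-1},\qquad\sum_\tau\sigma(\tau)\|F_\tau\|_2^2\lesssim\rho^{-1}L^{-\gamma}.
\]
The tubes $\overline T$ belonging to a fixed cap have bounded overlap. Each contains $O(\delta^{-3}K^{-2})$ points of $X$, so \eqref{eq:stable} gives $\rho_T\lesssim G\sigma(\tau(T))K^{-2}$. It follows that
\begin{equation}\label{eq:sums}
\sum_T\lambda_T\lesssim\alpha^{-1}K^3,\qquad\sum_T\rho_T\lambda_T\lesssim G\rho^{-1}L^{-\gamma}.
\end{equation}

By the second bound in \eqref{eq:sums}, the cells with $\lambda_T>K^{-\gamma/2}$ have total mass
\[
\sum_{T:\,\lambda_T>K^{-\gamma/2}}\rho_T\lesssim G\rho^{-1}K^{-\gamma/2+\gamma\eta}\le G\rho^{-1}K^{-\eta}.
\]

Now let $\lambda_T\le K^{-\gamma/2}$. Multiply $F_{\tau(T)}$ by a continuous cutoff with values in $[0,1]$ that equals $1$ for $|y-\ell_T(t)|\le3/K$ and vanishes outside $\overline T$. By \eqref{eq:close}, this does not change its integral along any line of $\supp\mu_T$. Apply (R2) with $\ell_0=\ell_T$ and $r=1/K$. Then $Y_T$ becomes a $K\delta/4$-configuration $Y'$, and $\mu_T$ becomes $(4/K)^3\mu_{Y'}$. The truncated function becomes a function $F$ supported in $[-3,3]^3$ with $\int F^2\le\lambda_T$, and integrals along lines are preserved. Proposition \ref{prop:rich} gives
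\[
\mu_T\Big\{\ell:\int_\ell F_{\tau(T)}\ge\alpha\Big\}\lessapprox K^{-3}\alpha^{-4}\lambda_T^{1+\gamma/5}\le K^{-3}\alpha^{-4}K^{-6\eta}\lambda_T .
\]
By the first bound in \eqref{eq:sums}, the sum of this over all such cells is $\lessapprox\alpha^{-5}K^{-6\eta}=K^{-\eta}$.

By \eqref{eq:test}, we therefore have $|\int_\ell g|\lesssim K^{-\eta}$ outside a set of lines of $\mu$-measure $\lessapprox G\rho^{-1}K^{-\eta}$. On that set $|\int_\ell g|\lesssim1$. Since $\rho\lesssim1\le G$, the proposition follows.
\end{proof}

\section{Point-line configurations in $\R^3$}\label{sec:main}

In view of Proposition \ref{prop:plane}, Theorem \ref{thm:main} is a consequence of the following statement.

\begin{theorem}
If $\PL_2(\gamma)$ holds for some $0<\gamma\le1$, then $\PL_3(\kappa)$ holds with $\kappa=\gamma^4/(2\cdot10^5)$.
\end{theorem}

\begin{proof}
Let $X_0$ be a $\delta_0$-configuration in $\R^3$. Put $\eta=\gamma^2/60$, and apply Lemma \ref{lem:zoom} with $m=\lceil8/\eta\rceil\le481/\gamma^2$. Then $G^2\lesssim K^{4/m}\le K^{\eta/2}$. Propositions \ref{prop:roth} and \ref{prop:high-low} give
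\[
\rho^3\lessapprox G^2K^{-\eta}\lesssim K^{-\eta/2},
\]
and so $\rho\lessapprox\delta_0^{\eta/(6m)}$. We have $\eta/(6m)\ge\gamma^4/173160>\kappa$ and $\delta\ge\delta_0$, so the factor $\delta^{-\eps}$ can be absorbed. Hence $\delta_0^3|X_0|\le2m\rho\lesssim\delta_0^\kappa$.
\end{proof}

\end{document}
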